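\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\jdm}{\langle{\mathbb V},d,D\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sampling and Counting Connected Realizations\\ of Joint-Degree Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A joint-degree matrix prescribes the degrees of a graph and the number of edges between every two degree classes. Amanatidis, Green and Mihail showed how to construct one connected simple realization of such a matrix. We show how to generate one almost uniformly at random in polynomial time, and we give a fully polynomial randomized approximation scheme for their number. There is no restriction on the degrees or on the number of classes, and connected realizations may be exponentially rare. The natural approach cannot give this result: we prove that the switch chain restricted to connected realizations can need $2^{\Omega(\sqrt n)}$ steps to mix. Our algorithm lets the degree classes enter the graph according to a schedule, and penalizes connected components at every moment of that schedule. Every schedule gives a rapidly mixing chain, and a local search finds a schedule under which connected simple graphs have constant probability.
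\end{abstract}

\section{Introduction}

Given integers $d_1,\ldots,d_n$, one may ask for a simple graph with these degrees, for a connected one, and for a random one. The first two questions have classical answers. The third has been studied mostly through the \emph{switch chain}, which repeatedly replaces two edges $uv,u'v'$ by $uv',u'v$. This chain is now known to mix rapidly for every degree sequence \cite{FQW,OAswitch}. When a random \emph{connected} graph is wanted, the usual method is to reject the switches that disconnect the graph; see \cite{FGMS} for an analysis under restrictions on the degrees.

Joint-degree matrices refine this model. Let $\mathbb V=\{V_1,\ldots,V_k\}$ be a partition of $V=[n]$ into \emph{classes}, let $d$ assign a degree $d_i$ to each class, and let $D=(d_{ij})$ be a symmetric matrix of nonnegative integers. A \emph{realization} of $\jdm$ is a simple graph on $V$ in which the vertices of $V_i$ have degree $d_i$, exactly $d_{ij}$ edges join $V_i$ to $V_j$ for $i\ne j$, and exactly $d_{ii}$ edges lie inside $V_i$. Different classes may have the same degree. We write $\cC$ for the set of connected realizations.

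The model comes from the study of network topologies, where the matrix $D$ captures much that the degrees alone do not \cite{MKFV}. A synthetic communication network should be connected, and it should be typical among the graphs with the measured statistics. Amanatidis, Green and Mihail \cite{AGM} met the first requirement, with a polynomial time algorithm that finds a member of $\cC$ if there is one. They left efficient sampling, even without connectivity, as their main open question.

In this paper we meet both requirements at once (Theorem~\ref{thm:main}).
\begin{quote}
\emph{For every instance with $\cC\neq\emptyset$, the uniform distribution on $\cC$ can be sampled within total variation distance $\eps$ in time polynomial in $n$ and $\log(1/\eps)$. Moreover, there is a fully polynomial randomized approximation scheme (FPRAS) for $|\cC|$.}
\end{quote}
Connectivity changes the nature of the problem. Approximating $|\cC|$ includes approximating the permanent of a $0/1$ matrix and the number of Euler tours of an undirected graph (Remark~2).

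In Section~\ref{sec:trades} we prove a weighted inequality for \emph{trades}, the moves that redistribute the neighbors of two vertices of one class. In Section~\ref{sec:weights} we define the weights that come from a schedule, and we use this inequality twice. It gives rapid mixing for every schedule. It also shows that a class cannot be both likely to be split between components and likely to meet a cycle. In Section~\ref{sec:sampling} this dichotomy drives the algorithm: classes of the first kind are postponed, and classes of the second kind are advanced. In Section~\ref{sec:slow} we show that switches that stay inside $\cC$ do not suffice. Section~\ref{sec:further} lists some questions.

\medskip\noindent\textbf{Recent related work.}
Without connectivity, the switches that preserve $D$ connect all realizations \cite{AGM,CDEM}, and the resulting chain was studied experimentally in \cite{SP}. Rapid mixing was proved on the subset of balanced realizations \cite{EMT} and for two classes \cite{AK}. With connectivity, Zhu \cite{Zhu} counts and samples isomorphism classes of realizations in quasipolynomial time when the maximum degree is fixed. Our graphs are labeled and their degrees are arbitrary.

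We use several ideas from elsewhere. Lemma~\ref{lem:three} is a case of the three-row inequality of Fu, Qin and Wang \cite{FQW}. Lemma~\ref{lem:bochner} is a weighted version, for pairs within classes, of the main estimate in OpenAI's analysis of the switch chain \cite{OAswitch}, and our proof follows its plan. Both rest on the method of squaring the generator \cite{BCDP,Caputo}. The property in Lemma~\ref{lem:signature} is the one behind log-concavity for matroids and random-cluster models \cite{ALOV,BH}, and inequality \eqref{eq:corr} is modeled on the correlation bound of \cite{HSW}. Learning weights from samples goes back to Jerrum, Sinclair and Vigoda \cite{JSV}.

The closest algorithm is that of Chen and Liu \cite{CL} for counting common bases of two matroids, a problem also solved in \cite{OAbases}. They relax a hard constraint, prove a Poincar\'e inequality for all external fields by squaring the generator, and then optimize the fields. Our algorithm has the same outline. However, we must control the degrees, the matrix, simplicity and connectivity together, and we know no way to express these by two matroids. The schedules and the dichotomy of Lemma~\ref{lem:exclusion} take the place of external fields. We prove all the lemmas we need.

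\section{Joint-Degree Matrix Trades}\label{sec:trades}

An instance has a realization if and only if
\begin{equation}\label{eq:feasible}
2d_{ii}+\sum_{j\ne i}d_{ij}=d_i|V_i|,\qquad d_{ii}\le\binom{|V_i|}2,\qquad d_{ij}\le|V_i||V_j|\quad(i\ne j),
\end{equation}
and then one can be found in polynomial time \cite[Theorem 1]{AGM}. We assume \eqref{eq:feasible} throughout.

Let $\cP$ be the set of pairs of distinct vertices that lie in a common class. If $\cP=\emptyset$, there is only one realization. A \emph{single} of $p\in\cP$ is a vertex outside $p$ with exactly one neighbor in $p$. The two vertices of $p$ have equal degrees, so each is adjacent to half of the singles. A \emph{trade} at $p$ replaces this bisection of the singles by any other; this is the Curveball move of \cite{CBS}. The result is again a realization. A trade that exchanges just two singles is a \emph{legal switch} in the sense of \cite{AGM}.

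The realizations obtainable from one another by a trade at $p$ form a \emph{$p$-fiber}. For a real function $f$ on realizations, let $\EE_pf$ be its average on $p$-fibers, and let $h_pf=f-\EE_pf$. Both $\EE_p$ and $h_p$ are orthogonal projections for the inner product $\langle f,g\rangle=\sum_Gf(G)g(G)$.

\begin{lemma}[\cite{AGM,CDEM}]\label{lem:irreducible}
Any two realizations are joined by a sequence of trades.
\end{lemma}
\begin{proof}
We use induction on $n-k$, the case $n=k$ being trivial. Let $|V_i|\ge2$, and let $n_{uj}$ be the number of neighbors of $u\in V_i$ in $V_j$. If $n_{uj}>n_{u'j}$ and $n_{uj'}<n_{u'j'}$, a legal switch at $\{u,u'\}$ decreases $n_{uj},n_{u'j'}$ by one, increases $n_{u'j},n_{uj'}$ by one, and changes no other entry. If $n_{uj}\ge n_{u'j}+2$, then such a $j'$ exists, and the switch decreases $\sum n_{uj}^2$. So we may assume that, in both realizations, entries in the same column differ by at most one.

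Subtract from each column the integer part of its mean. We get two $0/1$ matrices with the same row and column sums. By Ryser's theorem \cite{Ryser} they are joined by $2\times2$ interchanges, and each interchange is performed by a switch as above. Thus we may assume that the numbers $n_{uj}$ agree. Now make one vertex of $V_i$ a class by itself. Both graphs realize the same refined instance, and induction applies.
\end{proof}

\begin{lemma}[\cite{FQW,OAswitch}]\label{lem:three}
Let $S$ consist of three vertices of one class, and let $H=\sum_{p\subset S}h_p$. Then $H^2-H$ is positive semidefinite.
\end{lemma}
\begin{proof}
Equal degrees allow a short proof. Fix the graph outside $S$ and, for each $z\notin S$, its number of neighbors in $S$. This fixes the number of edges inside $S$. Form a $0/1$ matrix with rows indexed by $S$, with one column marking the neighbors of each $z\notin S$ that has one or two of them. If $S$ spans one edge, add a column marking its ends. If $S$ spans two edges, add a column marking their common end. Our graphs correspond bijectively to all three-row matrices with given column sums in $\{1,2\}$ and a given common row sum. The three operators $\EE_p$ become the conditional expectations $\EE_1,\EE_2,\EE_3$ given one row.

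View rows as sets of columns. Any set $R$ of the right size can be the first row. Given $R$, the columns that need exactly one more $1$ are bisected uniformly between the other rows $R_2,R_3$. Put
\[
K\varphi(R)=\EE[\varphi(R_2)\mid R]=\tfrac12\EE[\varphi(R_2)+\varphi(R_3)\mid R].
\]
Suppose that $H$ has an eigenvalue in $(0,1)$, so that $(\EE_1+\EE_2+\EE_3)f=\mu f$ with $f\ne0$ and $2<\mu<3$. Regard $f_j=\EE_jf$ as a function of one set. Then $(\mu-1)f_1=Kf_2+Kf_3$, and symmetrically. Hence $(\mu-1)(f_1-f_2)=-K(f_1-f_2)$. Since $K$ is stochastic, $f_1=f_2$, and likewise $f_1=f_3$. So $\varphi=f_1$ is nonzero and $K\varphi=\theta\varphi$ with $\frac12<\theta<1$.

Call a change from $R$ to $R'=R-x+y$ \emph{like} if the columns $x,y$ have the same sum, and \emph{unlike} otherwise. Let $\alpha$ and $\beta$ be the largest values of $|\varphi(R)-\varphi(R')|$ for changes of the two kinds (zero if there are none).

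For a like change, couple the other rows by exchanging the columns $x$ and $y$. One row undergoes a like change and the other is unchanged. So $\theta\alpha\le\alpha/2$, and $\alpha=0$.

For an unlike change, assume by symmetry that $x$ has sum $1$ and $y$ has sum $2$. Given $R$, both other rows contain $y$, neither contains $x$, and some set $X$ is bisected. Given $R'$, the set $X+x+y$ is bisected. Take a uniform bisection of $X+x+y$ and delete $x$ and $y$. If they were on the same side, move a uniformly random $z$ from the other side to theirs. By symmetry we get a uniform bisection of $X$. If $x,y$ were on different sides, this coupling changes one row by exchanging $x,y$ and leaves the other unchanged. Otherwise one row exchanges $x,z$ and the other exchanges $y,z$, and one of these changes is like. So $\theta\beta\le(\alpha+\beta)/2$, and $\beta=0$. Thus $\varphi$ is constant, contradicting $\theta<1$.
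\end{proof}

\begin{lemma}\label{lem:bochner}
For $p,q\in\cP$ let $a_{pq}=a_{qp}$ be nonnegative functions on realizations such that:
\begin{itemize}
\item[(i)] $a_{pq}$ is constant on $p$-fibers and on $q$-fibers;
\item[(ii)] if $|p\cap q|=1$, the function $a_{pq}$ is determined by $p\cup q$;
\item[(iii)] if $p\cap q=\emptyset$ and the edges of $G$ between $p$ and $q$ form a perfect matching, then $a_{pq}(G)=a_{pp}(G)=a_{qq}(G)$.
\end{itemize}
Then, for every $f$,
\[
\sum_{p,q\in\cP}\langle h_pf,a_{pq}h_qf\rangle\ \ge\ \frac13\sum_{p\in\cP}\langle h_pf,a_{pp}h_pf\rangle .
\]
\end{lemma}
\begin{proof}
The terms with $|p\cap q|=1$ and $p\cup q=S$ have a common weight $a$, and multiplication by $a$ commutes with each $h_p$, $p\subset S$. They add up to $\langle\sqrt a f,(H^2-H)\sqrt af\rangle$, which is nonnegative by Lemma~\ref{lem:three}.

Now let $p\cap q=\emptyset$. Fix the graph outside $p\cup q$, the edges inside $p$ and inside $q$, and the numbers of neighbors that each other vertex has in $p$ and in $q$. Call the resulting set of realizations a \emph{cell}. A member of the cell is a triple $(X,U,W)$. Here $X$ is the set of edges between $p$ and $q$, while $U$ and $W$ describe how the singles of $p$ and of $q$ that lie outside $p\cup q$ are attached. The size $|X|$ is fixed on the cell.

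\smallskip\noindent\textbf{Case 1:} $|X|\ne2$. Either $X$ is fixed, or it is determined by the end in $p$ and the end in $q$ of its only edge or its only missing edge. So the cell is a product of two sets, and $\EE_p,\EE_q$ average over the two factors. They commute and $a_{pq}$ is constant, so the contribution of the cell is nonnegative.

\smallskip\noindent\textbf{Case 2:} $|X|=2$. Divide the cell into three parts: $M$, where $X$ is a matching, and $M_p$ and $M_q$, where its edges meet in $p$ and in $q$ respectively. On $M$ the matching, $U$ and $W$ vary independently, the last two over sets of bisections $\mathcal U$ and $\mathcal W$. The set $M\cup M_p$ consists of one $p$-fiber for each $W\in\mathcal W$; call these fibers \emph{large}. A $p$-fiber in $M_q$ has $X,W$ fixed and $U$ ranging over $\mathcal U$. The $q$-fibers are described symmetrically. In particular trades connect the cell, so $a_{pq}$ is constant on it. By (iii), it equals $a_{pp}$ on the large $p$-fibers and $a_{qq}$ on the large $q$-fibers.

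On the cell write $f=f_0+f_1$, where $f_0$ is constant on each part and $f_1$ sums to zero on each part. Both $\EE_p$ and $\EE_q$ preserve this orthogonal decomposition. Since $h_pf_0$ vanishes on $M_q$ and $h_qf_0$ vanishes on $M_p$, we have $\langle h_pf_0,h_qf_0\rangle=|M|\,\eta_p\eta_q$, where $\eta_p,\eta_q$ are the means of $h_pf,h_qf$ on $M$.

A $q$-fiber in $M_p$ meets every large $p$-fiber once. A large $q$-fiber meets every large $p$-fiber twice and every $p$-fiber in $M_q$ once. It follows that $\EE_q\EE_pf_1=0$, and symmetrically $\EE_p\EE_qf_1=0$. Therefore $h_ph_qf_1$ is the projection of $f_1$ on $\ker\EE_p\cap\ker\EE_q$. Let $\sigma$ be the involution of $M$ that exchanges the two matchings. That common kernel contains every function supported on $M$ and odd under $\sigma$. Hence, on the cell,
\[
2\langle h_pf,h_qf\rangle\ge(\gamma-|M|\eta_p^2)+(\gamma-|M|\eta_q^2),\qquad
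\gamma=\frac14\sum_{G\in M}\bigl(f(G)-f(\sigma G)\bigr)^2 .
\]
We charge the first bracket to the large $p$-fibers and the second to the large $q$-fibers.

\smallskip
It remains to add up the charges. Fix a $p$-fiber $\Phi$ with $\nu$ singles, and let $g$ be the restriction of $h_pf$ to $\Phi$; it has mean zero. The fiber is charged by the pairs $q\in\cP$ that consist of two of its singles. Let $\Phi_q$ be the set of bisections separating $q$, let $\sigma_q$ exchange the two vertices of $q$, and put
\[
\mathrm{loss}_q=\frac1{|\Phi_q|}\Bigl(\sum_{G\in\Phi_q}g(G)\Bigr)^2,\qquad
\mathrm{gain}_q=\frac14\sum_{G\in\Phi_q}\bigl(g(G)-g(\sigma_qG)\bigr)^2 .
\]
By Cauchy--Schwarz, $\gamma-|M|\eta_p^2$ is at least the sum of $\mathrm{gain}_q-\mathrm{loss}_q$ over the large $p$-fibers of the cell. The diagonal term contributes $a_{pp}\|g\|^2$ on $\Phi$. So it is enough to prove
\begin{equation}\label{eq:slice}
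\sum_q(\mathrm{loss}_q-\mathrm{gain}_q)\le\tfrac23\|g\|^2 .
\end{equation}
For $\nu\le2$ there is no loss.

Let $\nu\ge6$. Encode a uniform bisection by signs $\xi_y$ with $\sum_y\xi_y=0$. Products of two and of four distinct signs have means $\mu_2=-1/(\nu-1)$ and $\mu_4=3/((\nu-1)(\nu-3))$. The covariance matrix of the products $\xi_y\xi_z$ annihilates all vectors of the form $(\alpha_y+\alpha_z)$. On their orthogonal complement it is multiplication by
\[
\Lambda=1-2\mu_2+\mu_4=\frac{\nu(\nu-2)}{(\nu-1)(\nu-3)}.
\]
Hence $\sum_{y<z}(\EE[g\xi_y\xi_z])^2\le\Lambda\,\EE[g^2]$. The indicator of $\Phi_{\{y,z\}}$ is $(1-\xi_y\xi_z)/2$, with mean $\nu/(2\nu-2)$. So the total loss is at most $\frac{\nu-2}{2(\nu-3)}\|g\|^2\le\frac23\|g\|^2$.

Let $\nu=4$. The six bisections form three complementary pairs. The means $g_1,g_2,g_3$ of $g$ on these satisfy $\sum g_j=0$ and $2\sum g_j^2\le\|g\|^2$. We have $\mathrm{loss}_q=g_j^2$, where $j$ is the pair of bisections that keeps $q$ together. If no two charging pairs are disjoint, the total loss is at most $\|g\|^2/2$. If the singles lie two and two in different classes, it is $2g_j^2\le\frac43\sum_lg_l^2\le\frac23\|g\|^2$. Otherwise all four lie in one class. Then the total loss is at most $\|g\|^2$. The total gain is half the Laplacian form of $g$ on the octahedron, whose least positive eigenvalue is $4$, so it is at least $2\|g\|^2$. This proves \eqref{eq:slice}.
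\end{proof}

\section{Joint-Degree Matrix Weighted Realizations}\label{sec:weights}

The \emph{base graph} is the multigraph on $[k]$ with $d_{ij}$ edges between $i$ and $j$ and $d_{ii}$ loops at $i$. Let $E$ be its edge set, $m=|E|$ and $N=2m$. From now on we assume that $\cP\ne\emptyset$, that all $d_i\ge1$, that $m\ge n-1$, and that the base graph is connected. In all other cases $\cC$ is empty or there is only one realization. Note that $k\le n\le N\le n^2$.

It will be necessary to relax simplicity on some edges. Give each edge of $E$ two distinguishable half-edges. A \emph{configuration} places the half-edges at $i$ on the vertices of $V_i$, with $d_i$ on each vertex, for every $i$. We regard it as a multigraph $G$ on $V$ with edge set $E$. Each realization arises from exactly
\[
\Gamma=\prod_{i\le j}d_{ij}!\ \prod_i2^{d_{ii}}
\]
configurations. For a set $F\subseteq E$ of \emph{guarded} edges, let $\Omega_F$ be the set of configurations in which $F$ contains no loop and no two parallel edges.

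The \emph{state} of $G\in\Omega_F$ is obtained by forgetting the names of the guarded edges and of their half-edges, and by ending each unguarded half-edge at a new vertex of its own, which forms a class by itself. The states are exactly the realizations of another instance with the same set $\cP$, and each state arises from the same number of configurations. So Section~\ref{sec:trades} applies to functions on $\Omega_F$ that depend only on the state. A trade at $p$ moves half-edges between the two vertices of $p$.

\subsection*{Schedules}

Fix $\rho\in[1-1/N,1]$ and an integer $L\ge1$, and put $\lambda=\rho^L$. A \emph{schedule} is a vector $s=(s_1,\ldots,s_k)$ of nonnegative integers. The class $V_i$ is \emph{born} at time $s_i$ and \emph{collapses} at time $s_i+L$. An edge between $V_i$ and $V_j$ is born at time $\max\{s_i,s_j\}$.

For a configuration $G$ and an integer $t\ge0$, let $G_t$ be the multigraph on all of $V$ that consists of the edges born by time $t$, together with an extra clique on each class that has collapsed by time $t$. Let $u_t$ be the number of edges born after time $t$, and let $c(\cdot)$ count connected components. With $T=L+\max_is_i$, define
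\[
\Delta_t(G)=c(G_t)-1-u_t,\qquad w(G)=w_s(G)=\prod_{0\le t<T}\rho^{\Delta_t(G)} .
\]
For $t\ge T$ we have $\Delta_t=0$, because the base graph is connected. Always $|\Delta_t|\le m$. Deleting $u_t$ edges from a connected graph leaves at most $u_t+1$ components, so
\begin{equation}\label{eq:dominate}
w(G)\ge1\quad\text{whenever $G$ is connected.}
\end{equation}
For $s=0$ the weight is simply $\lambda^{c(G)-1}$.

Let $F(s)$ be the set of edges born at time $0$. \emph{We only guard edges of $F(s)$.} For $F\subseteq F(s)$, let $Z(s,F)=\sum_{G\in\Omega_F}w_s(G)$, and let $\pi_{s,F}=w_s/Z(s,F)$ be the corresponding distribution on $\Omega_F$.

A \emph{link} is an additional edge on $V$ with a birth time. We write $w^x(G)$ and $w^{xy}(G)$ for the weight computed with the link $x$, or the links $x$ and $y$, added to the graphs $G_t$ from their birth times on. The numbers $u_t$ are not changed. Thus $w^{xx}=w^x$, and adding a loop has no effect. A pair $p\subseteq V_i$ is regarded as a link born at time $s_i$. It matters only until $V_i$ collapses, so
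\begin{equation}\label{eq:rates}
\lambda w^p\le w\le w^p .
\end{equation}

\begin{lemma}\label{lem:signature}
Fix $G$, finitely many links $x$, and real numbers $\alpha_x$.
\begin{itemize}
\item[(a)] $\sum_{x,y}\alpha_x\alpha_yw^{xy}\le\bigl(\sum_x\alpha_xw^x\bigr)^2/w$.
\item[(b)] If $\sum_x\alpha_xw^{xz}=0$ for some link $z$, then $\sum_{x,y}\alpha_x\alpha_yw^{xy}\le0$.
\end{itemize}
Both statements remain true if one fixed edge is deleted from all the graphs $G_t$.
\end{lemma}
\begin{proof}
We only use that $G_0\subseteq G_1\subseteq\cdots$. The times $t<T$ at which $x$ is present and joins two distinct components of $G_t$ form an interval. If it is nonempty, let $\tau_x-1$ be its last point. Call $x,y$ \emph{parallel} at time $t$ if both are present and join the same two distinct components, and let $\ell(x,y)$ be the number of such times $t<T$. Then
\[
w^{xy}=\rho^{\ell(x,y)}\,w^xw^y/w .
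\]
Parallel links stay parallel until their two components merge. So, for $r\ge1$, we have $\ell(x,y)\ge r$ exactly when $\tau_x=\tau_y$ and $x,y$ are parallel at time $\tau_x-r$. This relation is symmetric and transitive, so its $0/1$ matrix is positive semidefinite. Hence so is the matrix with entries
\[
1-\rho^{\ell(x,y)}=\sum_{r\ge1}(\rho^{r-1}-\rho^r)\,\mathbf 1[\ell(x,y)\ge r],
\]
which gives (a). By (a), the form $(w^{xy})$, with $z$ included among the links, has at most one positive eigenvalue. It is positive at $z$, so it is nonpositive on the vectors orthogonal to $z$ with respect to the form. This is (b).
\end{proof}

The next observation will be used repeatedly. It also holds with one fixed edge deleted.
\begin{itemize}
\item[$(*)$] If $G'$ arises from $G$ by moving half-edges between the vertices of $p\subseteq V_i$, then $G'_t=G_t$ for $t<s_i$, and $G'_t+p$ and $G_t+p$ have the same partition into components for all $t$.
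\end{itemize}
The functions $a_{pq}=w^{pq}$ on $\Omega_F$ satisfy the hypotheses of Lemma~\ref{lem:bochner}. Indeed, (i) follows from $(*)$. For (ii), any two pairs in a triple are born together and connect the triple. In (iii), the matching consists of guarded edges, so these edges and the links $p,q$ are all present from time $0$; either link then connects the ends of the other. This is why only edges of $F(s)$ are guarded. The same reasoning applies when an \emph{unguarded} edge is deleted from all $G_t$.

\begin{lemma}\label{lem:mixing}
For every $s$ and $F\subseteq F(s)$, we can sample from $\pi_{s,F}$ within total variation distance $\eps$ in time polynomial in $N$, $T$, $1/\lambda$, $\log(1/\eps)$ and the bit length of $\rho$.
\end{lemma}
\begin{proof}
On functions of the state define
\[
\cL f=\frac1w\sum_{p}w^ph_pf,\qquad \mathcal E(f)=\sum_p\langle h_pf,w^ph_pf\rangle .
\]
Since $w^p$ is constant on $p$-fibers, $\cL$ is self-adjoint for the inner product weighted by $w$, with quadratic form $\mathcal E$. By Lemma~\ref{lem:irreducible}, its kernel consists of the constants. Lemmas~\ref{lem:signature}(a) and~\ref{lem:bochner} give
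\[
\langle\cL f,w\,\cL f\rangle\ge\sum_{p,q}\langle h_pf,w^{pq}h_qf\rangle\ge\tfrac13\mathcal E(f).
\]
So every nonzero eigenvalue of $\cL$ is at least $1/3$. If $\bar f$ is the mean of $f$ under $\pi_{s,F}$, then
\begin{equation}\label{eq:poincare}
\langle f-\bar f,w(f-\bar f)\rangle\le3\,\mathcal E(f).
\end{equation}

Run the following chain on states. From $G$, choose $p\in\cP$ and a member $G'$ of the $p$-fiber of $G$ uniformly, and move to $G'$ with probability $\frac12\min\{1,w(G')/w(G)\}$. The chain is lazy and reversible with respect to $w$. By \eqref{eq:rates}, $\min\{w(G),w(G')\}\ge\lambda w^p(G)$. So its Dirichlet form, taken with the unnormalized measure $w$, is at least $\lambda\mathcal E(f)/(2|\cP|)$. By \eqref{eq:poincare} its spectral gap is at least $\lambda/(3n^2)$.

There are at most $N^N$ states, and any two weights are within a factor $\rho^{-NT}\le4^T$. The standard bound on mixing time by the spectral gap \cite[Section 12.2]{LP} now applies. We start from the state of any realization, and finally name the guarded edges and half-edges at random.
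\end{proof}

\noindent\textbf{Remark 1:} For $\rho=1$, $s=0$ and $F=E$, inequality \eqref{eq:poincare} also applies to the chain on all realizations proposed in \cite{AGM}. The switches in a fiber with $\nu\ge2$ singles form a Johnson graph, whose Laplacian has gap $\nu$. Each switch lies in fibers of at most two pairs, and that chain makes it with probability at least $1/(4n^4)$. So the chain has spectral gap at least $1/(12n^4)$.

\subsection*{Split classes and cyclic classes}

We need one local operation. Let $e$ be an unguarded edge with a half-edge $x$ at $a\in V_i$, and let $b\in V_i$ not be an end of $e$. Then $x$ can be exchanged with some half-edge at $b$ so that the guarded edges still form a simple graph. If $b$ has an unguarded half-edge, use it. Otherwise $b$ has $d_i$ neighbors along guarded edges and $a$ has fewer, so there is a guarded edge $bz$ with $z\ne a$ and no guarded edge $az$; use its half-edge at $b$. We call this \emph{shifting $x$ to $b$}. It creates no guarded edge at $b$.

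\begin{lemma}\label{lem:guard}
If $e\in F\subseteq F(s)$, then $Z(s,F)\le Z(s,F-e)\le N^2Z(s,F)$.
\end{lemma}
\begin{proof}
The first inequality holds because $\Omega_F\subseteq\Omega_{F-e}$. For the second, let $G\in\Omega_{F-e}$, and call $e$ \emph{bad} if it is a loop or is parallel to an edge of $F-e$. If $e$ is not bad, map $G$ to itself.

Otherwise let the half-edges $x,x'$ of $e$ lie at $a\in V_i$ and $a'\in V_j$. By \eqref{eq:feasible}, some distinct $b\in V_i$ and $b'\in V_j$ are not joined by an edge of $F-e$. We may assume $b\ne a'$, exchanging the names $b,b'$ if necessary when $i=j$. If $b\neq a$, shift $x$ to $b$. If $e$ is still bad, then $b'$ is not one of its ends, and we shift $x'$ to $b'$. Now $e$ is not bad, so we have reached $\Omega_F$.

Before each shift, the ends of $e$ coincide or are joined by a guarded edge that the shift does not move. So after the shift, the old and new positions of the half-edge are connected at time $0$. By $(*)$, no $c(G_t)$ increases, and the weight does not decrease. Each shift can be undone, or omitted, in at most $N$ ways, so each image has at most $N^2$ preimages.
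\end{proof}

Call the class $V_i$ \emph{split} in $G$ if it meets two components of $G_{s_i+L-1}$. Call it \emph{cyclic} if an edge with an end in $V_i$ lies on a cycle of $G_{s_i}$. Loops and pairs of parallel edges count as cycles. The construction algorithm of \cite{AGM} uses the fact that a class that meets both a cycle and two components allows two components to be joined. We need a stronger statement, in which the two events need not occur in the same graph.

\begin{lemma}\label{lem:exclusion}
For every schedule $s$, every $F\subseteq F(s)$ and every $i$,
\[
\pi_{s,F}(V_i\text{ is split})\cdot\pi_{s,F}(V_i\text{ is cyclic})\le N^7\lambda .
\]
\end{lemma}
\begin{proof}
Fix a pair $p_*\subseteq V_i$ and an edge $e$ that has an end in $V_i$ and is born at time $s_i$. We work in $\Omega_{F-e}$, where $F-e=F$ if $e\notin F$. Let $v,v^x,v^{xy}$ be the weights computed with $e$ deleted from all $G_t$ and the $u_t$ unchanged. In each configuration $e$ can be viewed as a link, and $v^{xe}=w^x$. Write $*$ for the link $p_*$. With sums over $\Omega_{F-e}$, put
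\[
Z'=\sum w,\qquad Z^*=\sum w^*,\qquad Y=\sum v,\qquad Y^*=\sum v^* .
\]

\noindent\emph{Step 1.} We show that
\begin{equation}\label{eq:corr}
Y\,Z^*\le2\,Y^*Z' .
\end{equation}
Let $\kappa=Z'/Z^*$. The function $\kappa w^*-w$ sums to zero. Since $\cL$ is self-adjoint and its kernel consists of the constants, there is a function $f$ of the state with
\[
w-\kappa w^*+\sum_pw^ph_pf=0 .
\]
For each $G$, apply Lemma~\ref{lem:signature}(b) to $v$ with $z=e$. Give coefficient $1$ to a loop, $-\kappa$ to a separate copy of $p_*$, and $h_pf(G)$ to each $p\in\cP$. The last display is exactly the hypothesis, so
\[
v-2\kappa v^*+\kappa^2v^*+2\sum_p(v^p-\kappa v^{p*})\,h_pf+\sum_{p,q}v^{pq}\,(h_pf)(h_qf)\le0 .
\]
Sum this over $G$. The terms linear in $f$ vanish, since $v^p$ and $v^{p*}$ are constant on $p$-fibers. The last sum becomes nonnegative by Lemma~\ref{lem:bochner}, as $e$ is unguarded. Hence $Y\le2\kappa Y^*$, which is \eqref{eq:corr}.

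\smallskip\noindent\emph{Step 2.} We show that $Y^*\le NZ'$. Fix a half-edge $x$ of $e$ at $i$. We map each $G\in\Omega_{F-e}$, by at most one shift of $x$, to some $G'\in\Omega_{F-e}$ with $w(G')\ge v^*(G)$. This suffices, as each $G'$ has at most $N$ preimages.

Let $x$ lie at $a$, and let $a'$ be the other end of $e$. Put $K_t=G_t-e$, and let $\tau$ be the first time $t\ge s_i$ at which the vertices of $p_*$ are connected in $K_t$. Times before $s_i$ are unaffected by $e$, by $p_*$ and by the shift. So we need
\begin{equation}\label{eq:heal}
c(G'_t)\le c(K_t)-\mathbf 1[t<\tau]\qquad(t\ge s_i).
\end{equation}
If $\tau=s_i$, or if $a,a'$ lie in different components of $K_{\tau-1}$, take $G'=G$.

Otherwise $a,a'$ lie in one component $C$ of $K_{\tau-1}$, and some $b\in p_*$ lies outside $C$. Obtain $G'$ by shifting $x$ to $b$. Put $K'_t=G'_t-e$, so that $G'_t=K'_t+ba'$. We claim that if $b$ is connected to $a'$ in $K'_t$, then it is also connected to $a$. For $t<\tau$, the only edge of $K'_t$ that can leave $C$ is the one whose half-edge was moved to $a$, so a path from $b$ to $a'$ passes through $a$. For $t\ge\tau$, a path from $a$ to $a'$ in $K_{\tau-1}$ avoids $b$, and is therefore present in $K'_t$. The claim and $(*)$ give
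\[
c(K'_t+ba')\le c(K'_t+ba)=c(K_t+ba)\le c(K_t)-\mathbf 1[t<\tau],
\]
which is \eqref{eq:heal}.

\smallskip\noindent\emph{Step 3.} Let $Z=Z(s,F)$. Under $\pi_{s,F}$, let $P_1$ be the probability that $e$ lies on a cycle of $G_{s_i}$, and let $P_2$ be the probability that $p_*$ meets two components of $G_{s_i+L-1}$. On the first event $v=w$, and on the second $w^*=w/\lambda$. So $Y\ge P_1Z$ and $Z^*\ge P_2Z/\lambda$. Steps 1 and 2 and Lemma~\ref{lem:guard} give
\[
P_1P_2\le2N\lambda\,(Z'/Z)^2\le2N^5\lambda .
\]
Sum over the at most $N/2$ edges $e$, and over the at most $N$ pairs $p_*$ that contain one fixed vertex of $V_i$.
\end{proof}

\section{Joint-Degree Matrix Connected Sampling}\label{sec:sampling}

Set $\rho=1-1/N$, and let $L$ be the least integer with $\lambda=\rho^L\le1/(4000N^{12})$. Then $L=O(N\log N)$ and $1/\lambda=O(N^{12})$. The bound of Lemma~\ref{lem:exclusion} is at most
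\[
\zeta=\frac1{4000N^5}.
\]
Also $\rho^{-m}\le2$, by Bernoulli's inequality. Write $Z(s)=Z(s,F(s))$ and $\pi_s=\pi_{s,F(s)}$. By \eqref{eq:dominate}, every schedule gives an upper bound
\[
Z(s)\ge\Gamma|\cC| .
\]
We will decrease $Z(s)$ until this bound is tight up to a constant factor.

For $t\ge1$, let $G_t^-$ consist of $G_{t-1}$ and the edges born at time $t$. Thus $G_t^-$ is $G_t$ without its newest cliques. We say that $G$ has a \emph{late join} if $c(G_t)<c(G_t^-)$ for some $t\ge1$. It has a \emph{late cycle} if, for some $t\ge1$, an edge born at time $t$ lies on a cycle of $G_t^-$.

\begin{lemma}\label{lem:good}
If $G\in\Omega_{F(s)}$ has no late join and no late cycle, then $G$ is simple and connected, and $w(G)=1$.
\end{lemma}
\begin{proof}
Parallel edges are born together. A loop or a parallel pair is excluded at time $0$ by the guards, and at a later time it would be a late cycle. So $G$ is simple. No clique changes the components when it is added, and $G_T$ is connected, so $G$ is connected. Finally, each edge born at a time $t\ge1$ lowers the number of components by one. Hence $\Delta_{t-1}=\Delta_t$ for all $t\ge1$, and all these numbers equal $\Delta_T=0$.
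\end{proof}

In the next lemma, the words split, cyclic and late refer to the schedule $s$. We identify classes with their indices.

\begin{lemma}\label{lem:moves}
Let $G$ be any configuration.
\begin{itemize}
\item[(a)] Let $s'=s+\mathbf 1_A$ with $A\subseteq[k]$. Then $w_{s'}(G)\le2w_s(G)$. If no class in $A$ is cyclic, then $w_{s'}(G)\le w_s(G)$. If, in addition, $G$ has a late join and all split classes are in $A$, then $w_{s'}(G)\le\rho\,w_s(G)$.
\item[(b)] Let $s'=s-\mathbf 1_B$, where $s_i>0$ for $i\in B$. Then $w_{s'}(G)\le2w_s(G)$. If no class in $B$ is split, then $w_{s'}(G)\le w_s(G)$. If, in addition, $G$ has a late cycle and all cyclic classes with $s_i>0$ are in $B$, then $w_{s'}(G)\le\rho\,w_s(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Here primes refer to the schedule $s'$.

(a) Delete from $G_t$ the cliques of the classes of $A$ that collapse at time $t$, and call the result $J_t$. Then $G'_t$ is $J_t$ without the $r_t$ edges whose birth is postponed from $t$ to $t+1$, and $u'_t=u_t+r_t$. So $\Delta'_t-\Delta_t\ge-r_t$, and $\sum r_t\le m$ gives the first claim.

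Each of these $r_t$ edges has an end in a class $i\in A$ with $s_i=t$. If no class in $A$ is cyclic, they are bridges of $G_t$, and hence of $J_t$. Then
\[
\Delta'_t-\Delta_t=c(J_t)-c(G_t)\ge0 .
\]
If all split classes are in $A$, the new cliques that remain in $J_t$ join no components, so $c(J_t)=c(G_t^-)$. The inequality is then strict at the time of a late join.

(b) For $t\ge1$, the graph $G'_{t-1}$ arises from $G_{t-1}$ by adding the cliques of the classes of $B$ that collapse at time $t$, and then the $r_t$ edges whose birth is advanced from $t$ to $t-1$. So
\[
\Delta'_{t-1}-\Delta_{t-1}=c(G'_{t-1})-c(G_{t-1})+r_t .
\]
The edges remove at most $r_t$ components. The cliques remove at most $n-1\le m$ components in total over all $t$, and they remove none if no class in $B$ is split. This gives the first two claims.

For the third, take a late cycle in $G_t^-$. If an edge of this cycle is born at time $t$, then each of its end classes with $s_i=t$ is cyclic and so lies in $B$. The edge is therefore advanced. Thus the whole cycle lies in $G'_{t-1}$, and the $r_t$ edges remove at most $r_t-1$ components.
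\end{proof}

Put $\delta=1/(40N)$. The algorithm is as follows.

\medskip\noindent
\textbf{Algorithm Schedule Construction} $(\mathbb V,d,D)$\\
$s=0$;\\
\textbf{repeat}\\
\hspace*{1.5em}estimate, within additive error $\delta$, the probabilities under $\pi_s$ of a late join,\\
\hspace*{3em}of a late cycle, and of each class being split and being cyclic;\\
\hspace*{1.5em}\textbf{Case 1: if} the estimate for a late cycle exceeds $1/4$\\
\hspace*{3em}$B=\{i: s_i>0\text{ and the estimate for ``$V_i$ is cyclic'' is at least }2\delta\}$;\\
\hspace*{3em}$s=s-\mathbf 1_B$;\\
\hspace*{1.5em}\textbf{Case 2: elseif} the estimate for a late join exceeds $1/4$\\
\hspace*{3em}$A=\{i:\text{the estimate for ``$V_i$ is split'' is at least }2\delta\}$;\\
\hspace*{3em}$s=s+\mathbf 1_A$;\\
\hspace*{1.5em}\textbf{Case 3: else} output $s$ and terminate.

\begin{thm}\label{thm:schedule}
Suppose that $\cC\ne\emptyset$ and that all estimates have the stated accuracy. Then Algorithm Schedule Construction changes $s$ at most $25N^2\ln N$ times, and its output satisfies $\Gamma|\cC|\le Z(s)\le3\,\Gamma|\cC|$.
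\end{thm}
\begin{proof}
We show that each change from $s$ to $s'$ satisfies
\begin{equation}\label{eq:descent}
Z(s')\le\Bigl(1-\frac1{25N}\Bigr)Z(s).
\end{equation}
All events below are defined with respect to $s$.

\smallskip\noindent\textbf{Case 1.} Let $Q$ be the event that there is a late cycle and all cyclic classes with $s_i>0$ are in $B$. Then $\pi_s(Q)\ge\frac14-\delta-3k\delta\ge\frac17$. Let $Q'$ be the event that some class in $B$ is split. Each class in $B$ is cyclic with probability at least $\delta$, so Lemma~\ref{lem:exclusion} gives $\pi_s(Q')\le N\zeta/\delta\le1/(100N)$. By Lemma~\ref{lem:moves}(b),
\begin{equation}\label{eq:pointwise}
w_{s'}/w_s\le1-\tfrac1N\mathbf 1_Q+2\cdot\mathbf 1_{Q'} .
\end{equation}
Since $\Omega_{F(s')}\subseteq\Omega_{F(s)}$, we get $Z(s')\le(1-\frac1{7N}+\frac1{50N})Z(s)$, which implies \eqref{eq:descent}.

\smallskip\noindent\textbf{Case 2.} Now some edges may lose their guards, and we first bound the effect of this. Remove them one at a time, giving $F(s)=F_0\supset F_1\supset\cdots\supset F_r=F(s')$ with $0\le r\le N/2$. Keep the schedule $s$, and let $Z_l=Z(s,F_l)$ and $\pi_l=\pi_{s,F_l}$. We prove by induction that
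\begin{equation}\label{eq:unguard}
Z_0\ge\Bigl(1-\frac l{50N^2}\Bigr)Z_l .
\end{equation}
The $l$th removed edge has an end in some class $i\in A$ with $s_i=0$. By induction and Lemma~\ref{lem:guard}, $Z_l\le2N^2Z_0$. Since $\pi_0(V_i\text{ is split})\ge\delta$, it follows that $\pi_l(V_i\text{ is split})\ge\delta/(2N^2)$. Lemma~\ref{lem:exclusion} then gives
\[
\pi_l(V_i\text{ is cyclic})\le\frac{2N^2\zeta}{\delta}=\frac1{50N^2}.
\]
In every member of $\Omega_{F_l}\setminus\Omega_{F_{l-1}}$ the removed edge is a loop or has a parallel edge, so $V_i$ is cyclic. Hence $Z_{l-1}\ge(1-\frac1{50N^2})Z_l$, and \eqref{eq:unguard} follows. In particular $Z_0\ge(1-\frac1{100N})Z_r\ge Z_r/2$.

Let $Q$ be the event that there is a late join and all split classes are in $A$. As before $\pi_0(Q)\ge\frac17$, so $\pi_r(Q)\ge\frac1{14}$. Let $Q'$ be the event that some class in $A$ is cyclic. Under $\pi_r$ each class in $A$ is split with probability at least $\delta/2$, so $\pi_r(Q')\le2N\zeta/\delta\le1/(100N)$. By Lemma~\ref{lem:moves}(a), inequality \eqref{eq:pointwise} holds again. Therefore
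\[
Z(s')\le\Bigl(1-\frac1{14N}+\frac1{50N}\Bigr)Z_r\le\frac{1-1/(20N)}{1-1/(100N)}\,Z_0\le\Bigl(1-\frac1{25N}\Bigr)Z(s).
\]

This proves \eqref{eq:descent}. At the start all weights are at most $1$, so $Z(0)\le N^N$, while always $Z(s)\ge\Gamma|\cC|\ge1$. The bound on the number of changes follows. In Case 3, the configurations with no late join and no late cycle have probability at least $\frac12-2\delta\ge\frac13$. By Lemma~\ref{lem:good} their total weight is at most $\Gamma|\cC|$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There are randomized algorithms that, given any instance $\jdm$ and $0<\eps<1$, do the following.
\begin{itemize}
\item[(a)] If $\cC\ne\emptyset$, produce an output whose law is within total variation distance $\eps$ of the uniform distribution on $\cC$, in time polynomial in $n$ and $\log(1/\eps)$.
\item[(b)] Output a number that lies between $(1-\eps)|\cC|$ and $(1+\eps)|\cC|$ with probability at least $3/4$, in time polynomial in $n$ and $1/\eps$.
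\end{itemize}
\end{thm}
\begin{proof}
Run Algorithm Schedule Construction, and abandon the run if it changes $s$ more than $25N^2\ln N$ times. Then $T=O(N^2\log N)$ throughout, so Lemma~\ref{lem:mixing} supplies samples in polynomial time. By Hoeffding's inequality, $O(N^2\log(N/\eps))$ sufficiently accurate samples per iteration make all the estimates correct with probability at least $1-\eps/10$. If $\cC\neq\emptyset$, we then have a schedule $s$ as in Theorem~\ref{thm:schedule}.

(a) Draw $G$ from $\pi_s$. If $G$ is simple and connected, accept it with probability $1/w(G)$, which is at most $1$ by \eqref{eq:dominate}. Otherwise reject it. Each member of $\cC$ is accepted with probability exactly $\Gamma/Z(s)$, and the total acceptance probability is
\[
P_{\rm acc}=\Gamma|\cC|/Z(s)\ge1/3 .
\]
Make $O(\log(2/\eps))$ trials and return the first accepted graph, reporting failure if there is none. The probability of failure and the sampling errors of Lemma~\ref{lem:mixing} can together be made smaller than $\eps/2$ within the stated time.

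(b) We have $|\cC|=P_{\rm acc}Z(s)/\Gamma$, and $P_{\rm acc}$ can be estimated by sampling. To estimate $Z(s)$, keep $s$, $L$ and $F(s)$ fixed, and let $\rho$ run through the values $\rho_l=1-l/(2NT)$, $0\le l\le2T$. Consecutive values have ratio at least $1-1/(NT)$, and $|\sum_t\Delta_t|\le NT/2$. So the ratio of two consecutive partition functions is the mean of a random variable with values in $[\frac12,2]$. Lemma~\ref{lem:mixing} lets us sample this variable, since $\rho_l^L\ge\lambda$.

At $\rho_0=1$ the partition function is $|\Omega_{F(s)}|$. Now remove the guards one at a time. By Lemma~\ref{lem:guard}, each ratio $|\Omega_F|/|\Omega_{F-e}|$ is a probability of at least $N^{-2}$ under a distribution we can sample. We end at
\[
|\Omega_\emptyset|=\prod_i\frac{(d_i|V_i|)!}{(d_i!)^{|V_i|}} .
\]
Thus $|\cC|$ is a known number times a product of $O(T+N)$ means of $[0,2]$-valued variables, and each mean is at least $N^{-2}$. Estimate each mean within relative error $\eps/O(T+N)$, using Hoeffding's inequality and a union bound. Output $0$ if the construction of $s$ was abandoned. If $\cC=\emptyset$, no graph is ever accepted, so the output is always $0$.
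\end{proof}

\noindent\textbf{Remark 2:} Theorem~\ref{thm:main} contains two well known approximation schemes. Let $H$ be a simple graph on $[k]$, and ask for one edge between $V_i$ and $V_j$ for each edge $ij$ of $H$.

If $H$ is Eulerian, let $V_i$ consist of $\deg_H(i)/2$ vertices of degree $2$. Then $|\cC|/\prod_i|V_i|!$ is the number of Euler tours of $H$ up to rotation and reversal. An FPRAS for this number was found only recently \cite{CL}.

Next, let $o_1,\ldots,o_k\ge0$ be integers with sum $|E(H)|$, and let $R$ be large. Let $V_i$ consist of $R+o_i$ vertices of degree $2$. Give it $R$ further edges to a root vertex, and $R+2o_i-\deg_H(i)$ edges to a class of leaves. The connected realizations are trees. Directing one toward the root orients $H$ with out-degrees $o_i$. Conversely, every such orientation allows the same, explicit, number of ways to give each vertex of degree $2$ one incoming and one outgoing edge. The result is a tree if no vertex receives two edges of $H$, and this fails with probability at most $k^3/R$. So we can approximate the number of orientations with given out-degrees. For bipartite $H$, with $o_i=1$ on one side and $o_i=\deg_H(i)-1$ on the other, these are the perfect matchings, as in \cite{JSV}.

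\section{An obstacle to local sampling}\label{sec:slow}

Our chain passes through disconnected graphs. The following example shows that the usual method of rejecting disconnecting switches cannot replace it. Mixing time refers to total variation distance $1/4$.

\begin{thm}\label{thm:slow}
For every $r\ge3$ there is an instance on $\Theta(r^2)$ vertices, whose classes have distinct degrees, with the following property. Every Markov chain on $\cC$ that has the uniform stationary distribution and makes at most one legal switch per step has mixing time at least $(2^r-1)/(4r)$.
\end{thm}
\begin{proof}
Arrange classes $V_1,\ldots,V_r$ in a ring, where $V_i$ has two vertices of degree $r+i$. Add a root of degree $r$ and a class of leaves. Each $V_i$ has three \emph{main} edges: one to the previous class, one to the next class, and one to the root. Its other $2(r+i)-3$ edges go to leaves.

In a connected realization both vertices of $V_i$ carry a main edge, so exactly one main edge is alone at its vertex. Write the letter $0$, $+$ or $-$ according as this is the edge to the root, to the next class or to the previous class. Every word in $\{0,+,-\}^r$ comes from the same number of realizations.

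The zero word gives a cycle that is cut off from the root. For any other word, the ring is broken into arcs at the nonzero letters. A $+$ joins only the arriving arc to the root, and a $-$ joins only the departing arc. So the graph is connected exactly when the word is nonzero and all its nonzero letters agree.

Thus $\cC$ consists of a positive half and a negative half, with $2^r-1$ words each. A legal switch changes at most one letter. So the positive half can be left only from the $r$ words with a single nonzero letter, and its bottleneck ratio is at most $r/(2^r-1)$. The mixing time is at least a quarter of the inverse of this ratio \cite[Section 7.2]{LP}.
\end{proof}

\section{Further Directions}\label{sec:further}

We have not tried to optimize the running time, and the polynomial is large. Much of it comes from the factor $N^7$ in Lemma~\ref{lem:exclusion}, which determines $\lambda$. The schedule needs to be computed only once for each instance, and the rejection step in Theorem~\ref{thm:main}(a) is valid for every schedule and every $\lambda$. It would be interesting to know how large $\lambda$ can be kept for matrices measured in real networks.

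Equal degrees within a class were used in Lemma~\ref{lem:irreducible}, in the symmetry of the fibers, and in shifting half-edges. Which parts of the method survive for the partition adjacency model of \cite{AGM}, where a class may contain vertices of different degrees?

Finally, networks are often required to stay connected after the loss of an edge or a vertex. Can the $2$-edge-connected or the $2$-connected realizations of a joint-degree matrix be sampled in polynomial time? Our approach would need a weight that measures the distance from these properties and still satisfies Lemma~\ref{lem:signature}.

\end{document}
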